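\documentclass[aps,prd,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\emax}{\epsilon_{\rm max}}
\newcommand{\geff}{\gamma_{\rm eff}}
\newcommand{\gin}{\gamma_{\rm in}}

\begin{document}

\title{The Hyper-Scaling Crossover of Dynamic AdS/QCD in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamic AdS/QCD describes massive quarks in the conformal window of SU($N_c$) gauge theory by a bulk scalar whose mass follows the two loop coupling. Its departures from hyper-scaling have previously been obtained numerically. We show that the whole crossover between the fixed points is governed by one Tricomi function. For every $N_c$ and $N_f$ in the window and every quark mass, this function relates the constituent mass to the quark mass up to a remainder that we bound rigorously. The remainder vanishes at both fixed points and, for the standard infra-red boundary condition, is below 3\% in between. We carry the result over to every $\rho$, $\pi$ and $\sigma$ level and to the decay constants. The leading correction to hyper-scaling has exponent $\min(\beta'(\alpha_*),2-2\gamma_*)$, and we compute or bracket its amplitude for the vector mesons. For the standard boundary condition we also prove that the anomalous dimension extracted from any meson mass, at any quark mass, lies strictly between $0$ and $\gamma_*$.
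\end{abstract}

\maketitle

\section{Introduction}

In Dynamic AdS/QCD \cite{AET} the gauge dynamics enters a holographic model of quarks through one function, the running anomalous dimension of $\bar qq$. With the two loop coupling as input, the model covers the conformal window \cite{CBZ} of SU($N_c$) theories with $N_f$ fundamental flavours. There a small quark mass $m$ should generate meson masses obeying the hyper-scaling law $M\propto m^{1/(1+\gamma_*)}$ \cite{Miransky,DZ1}, where $\gamma_*$ is the anomalous dimension at the infra-red (IR) fixed point. A calculation at finite mass, for example on the lattice, measures instead
\beq\label{geff}
\geff=\frac{d\ln m}{d\ln M}-1 ,
\eeq
and one needs to know how this differs from $\gamma_*$.

Evans and Scott \cite{ES} addressed this question in Dynamic AdS/QCD. They solved the model numerically for $N_c=3$ and $N_f=12,13,15$, recovered the power laws at the two fixed points, and found sizeable deviations in between. J\"arvinen \cite{Jarvinen} later derived the scaling laws of the asymptotic mass regimes in backreacted holographic models and connected them numerically. The lower edge of the window has been examined more recently in \cite{MMN,GS}.

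The closest analytic results each describe one kind of correction. Linearizing the renormalization group (RG) flow gives a term of relative order $M^\omega$, with $\omega=\beta'(\alpha_*)$, whose amplitude has to be fitted \cite{DZ2,Cheng}. Aoki et al.\ \cite{Aoki} solved a linearized ladder gap equation with the coupling replaced by a step function, which removes that term. They found a correction of order $M^{2-2\gamma_*}$ for the constituent mass and observed that it lowers $\geff$. This exponent is that of a four-fermion operator in the large $N$ limit \cite{KLSS}; see also \cite{Lombardo}. We know of no analytic treatment that retains the full two loop running and controls the error at all masses.

Here we give one for the non-linear model of \cite{ES}. We use two known facts. The two loop coupling is a Lambert function \cite{GGK}, and the Schr\"odinger equation in a Lambert step potential is solved by confluent hypergeometric functions, as Ishkhanyan discovered \cite{Ish}. (Such functions also arise in the linearized gap equation with logarithmic running \cite{Zhou}.) A linear approximation to the vacuum equation turns out to be exactly this Schr\"odinger problem. Most of our work lies in bounding the non-linear remainder and in passing to the spectrum.

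We state the outcome here for the standard boundary condition, in which the scalar profile starts with zero slope at the constituent mass $L_0$. For every theory in the window and every $L_0$, the RG invariant quark mass is
\beq\label{headline}
m=L_0\,2^{-k}z^{\gamma_*/\omega}\,
U\!\left(\frac{\gamma_*^2}{2\omega},\,1-\frac{2-2\gamma_*}{\omega},\,z\right)e^{E},
\qquad z=\frac2\omega\left(\frac{\alpha_*}{\alpha(L_0)}-1\right),
\qquad 0<E<\frac1{36}.
\eeq
Here $U$ is Tricomi's function, $k=\gamma_*(2-\gamma_*)/2\omega$, and $E\to0$ at both fixed points. The general formula (\ref{master}) also covers the boundary condition used for the numerics of \cite{ES}.

The main results concern the mesons. Each mass and decay constant is $L_0$ times a pure number belonging to a theory without running, up to an error controlled at all masses, see (\ref{vec}) and (\ref{all}). For the standard boundary condition every meson obeys $0<\geff<\gamma_*$, see (\ref{ineq}). The two corrections described above are the first terms of one function, see (\ref{Fir}) and (\ref{hyper}). Which of them dominates changes inside the window, and at $N_c=3$, $N_f=12$ they are nearly resonant. The numbers quoted below are evaluations of our formulae; no equation has been solved numerically.

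\section{Dynamic AdS/QCD}

The model contains a scalar $X=Le^{2i\pi^aT^a}$ dual to $\bar qq$ and a vector field dual to the flavour current. The action and metric are \cite{AET,ES}
\beq
S=\int d^4x\,d\rho\;{\rm Tr}\,\rho^3\left[\frac{|DX|^2}{r^2}+\frac{\Delta m^2}{\rho^2}|X|^2+\frac12F_V^2\right],
\qquad ds^2=\frac{d\rho^2}{r^2}+r^2dx^2,
\eeq
with $r^2=\rho^2+|X|^2$. The scalar mass is $\Delta m^2=-3(N_c^2-1)\alpha/(2\pi N_c)$, evaluated at the RG scale $\mu=r$. The coupling obeys $\mu\,d\alpha/d\mu=-b_0\alpha^2-b_1\alpha^3$, where
\beq
b_0=\frac{11N_c-2N_f}{6\pi},\qquad
b_1=\frac1{24\pi^2}\left(34N_c^2-10N_cN_f-3\frac{N_c^2-1}{N_c}N_f\right).
\eeq
As in \cite{ES}, the running is imposed on the equations of motion, and terms in $\partial\Delta m^2/\partial L$ are omitted throughout.

Let $v(t)$ denote $-\Delta m^2$ at $\mu=\Lambda e^t$, and let a prime denote $d/dt$. With $\alpha_*=-b_0/b_1$ and $\omega=b_0\alpha_*$, the two loop equation is solved by \cite{GGK}
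\beq\label{W}
v=\frac{v_*}{1+W},\qquad We^W=e^{\omega t},\qquad W'=\frac{\omega W}{1+W},
\eeq
which also defines $\Lambda$. The input anomalous dimension is $\gin=1-\sqrt{1-v}$, so $v_*=\gamma_*(2-\gamma_*)$. By the conformal window we mean $0<v_*\le1$, or
\beq
N_f^c\le N_f<\frac{11}2N_c,\qquad N_f^c=N_c\,\frac{100N_c^2-66}{25N_c^2-15},\qquad N_c\ge2 .
\eeq
We treat $N_f$ as continuous and include the edge, where $\gamma_*=1$. The one loop mass exponent increases with $N_f$, so
\beq
k\equiv\frac{v_*}{2\omega}=\frac{9(N_c^2-1)}{2N_c(11N_c-2N_f)}
\ge\frac32\left(1-\frac1{N_c^2}\right)\frac{25N_c^2-15}{25N_c^2-11}>1 .
\eeq
Hence $\omega<1/2$ throughout the window.

Our error estimates involve the rate of running,
\beq
\ep(t)=-v'=\frac{\omega v_*W}{(1+W)^3},\qquad \frac{\ep'}{\ep}=\omega\,\frac{1-2W}{(1+W)^2}.
\eeq
Extremizing over $W$ gives
\beq\label{eps1}
\ep\le\emax=\frac{4\omega v_*}{27}<\frac2{27},\qquad
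-\frac16<\frac{\ep'}\ep<\frac12,\qquad \ep<\frac v8 .
\eeq
Since $1-v\ge W/(1+W)$ and $W^{1/2}(1+W)^{-5/2}\le\frac12(4/5)^{5/2}<8/27$, we also have
\beq\label{eps2}
\ep<\tfrac12v(1-v),\qquad \ep<2\emax\sqrt{1-v}.
\eeq

From now on $t=\ln(\rho/\Lambda)$ and $\tau=\ln(r/\Lambda)$. The vacuum equation $\partial_\rho(\rho^3\partial_\rho L)=\rho\,\Delta m^2L$ reads
\beq\label{vac}
L''+2L'+v(\tau)L=0 .
\eeq
It is non-linear because $\tau$ depends on $L$. The flow starts on mass shell at $\rho=L_0=\Lambda e^{t_0}$, with
\beq\label{bc}
L(t_0)=L_0,\qquad L'(t_0)=-hL_0,\qquad 0\le h\le1 .
\eeq
Both boundary conditions of \cite{ES} are of this form. The standard one is $h=0$. The one used in their numerical work is
\beq\label{hES}
h=\gamma\,\xi^{1+\gamma}+(2-\gamma)\xi^{3-\gamma},\qquad \xi^{1+\gamma}+\xi^{3-\gamma}=1,
\eeq
where $\gamma$ is $\gin$ at $\mu=\sqrt2L_0$. This $h$ is a smooth function of $\gamma$ with $\gamma<h<1$. Finally, the RG invariant quark mass is
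\beq
m=\lim_{t\to\infty}t^kL .
\eeq
As the cut-off is removed, the bare mass becomes $m$ times a mass independent factor, which drops out of (\ref{geff}). A subscript $0$ on a running quantity will mean its value at $t_0$, and $s=t-t_0$.

\section{Scaling Behaviour of the Quark Mass}

If $\tau$ is replaced by $t$ in (\ref{vac}), then $e^tL$ obeys a Schr\"odinger equation in the step potential of \cite{Ish}. We first derive the solution of this linear problem in the form we need and look at its two limits. We then restore the non-linearity.

Set
\beq
z=\frac{2W}\omega,\qquad a=\frac{\gamma_*^2}{2\omega},\qquad c=\frac{(2-\gamma_*)^2}{2\omega},\qquad p=c-a=\frac{2-2\gamma_*}\omega ,
\eeq
so that $a+k=\gamma_*/\omega$, $c+k=(2-\gamma_*)/\omega$ and $ac=k^2$. Define the crossover function
\beq\label{F}
F=2^{-k}z^{a+k}\,U(a,1-p,z)
=\frac{(z/2)^k}{\Gamma(a)}\int_0^\infty dy\,e^{-y}y^{a-1}\left(1+\frac yz\right)^{-c}.
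\eeq
Standard properties of $U$ are taken from \cite{DLMF}. We write $F(\mu)$ for the value at the scale $\mu$, and introduce
\beq
\gamma_F=\frac{F'}F,\qquad w=\frac v{\gamma_F},\qquad \eta=w' .
\eeq

With $\theta=z\,d/dz$, Kummer's equation $\theta(\theta-p)U=z(\theta+a)U$ becomes
\beq
\left(\theta-\frac{\gamma_*}\omega\right)\left(\theta-\frac{2-\gamma_*}\omega\right)F=z(\theta-k)F .
\eeq
For $P=\theta\ln F$ this says $\theta P=-P^2+(2/\omega)(1+W)(P-k)$. By (\ref{W}), $d/dt=\omega(1+W)^{-1}\theta$. Therefore $w=2k/P$ and
\beq\label{ric}
w'=w^2-2w+v(t).
\eeq
This is the Riccati form of the linear problem, so $\exp(-\int w\,dt)$ solves that problem exactly. The integral in (\ref{F}) increases with $z$, while $U$ decreases. Hence $k<P<k+a$, that is
\beq\label{wrange}
1\le2-\gamma_*<w<2 .
\eeq
As $t\to\infty$ we have $P\to k$ and $w\to2$, so this is the normalizable solution.

Differentiating (\ref{ric}) gives $\eta'=2(w-1)\eta-\ep$. Since $\eta$ is bounded,
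\beq\label{etaint}
\eta(t)=\int_0^\infty d\sigma\,\ep(t+\sigma)\exp\left[-2\int_t^{t+\sigma}(w-1)\right]>0 .
\eeq
Thus $w$ increases. Writing (\ref{ric}) as $\eta=(w-1)^2-(1-v)$ and using (\ref{eps2}), we find
\beq\label{wlow}
w-1>\sqrt{1-v},\qquad \ep<2\emax(w-1).
\eeq
We shall also need
\beq\label{etab}
\frac\ep3<\eta<\emax,\qquad \eta(t+s)\le e^{s/2}\eta(t)\quad(s\ge0),\qquad \eta<\frac{w-1}3 .
\eeq
All but the last follow by inserting (\ref{eps1}), (\ref{wrange}), (\ref{wlow}) and the monotonicity of $w$ in (\ref{etaint}). For the last, (\ref{etaint}) gives $\eta\le\emax/[2(w-1)]$. Multiplying by $\eta^2<(w-1)^4$ gives $\eta^3<(w-1)^3/27$.

\subsection{IR Fixed Point Behaviour of $F$}

For non-integer $p$, the connection formula for $U$ and (\ref{W}) give the convergent representation
\begin{align}
F&=A\left(\frac\mu\Lambda\right)^{\gamma_*}e^{-\gamma_*z/2}
\Big[{}_1F_1(a;1-p;z)-Bz^p\,{}_1F_1(c;1+p;z)\Big]\nonumber\\
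&=A\left(\frac\mu\Lambda\right)^{\gamma_*}\Big[1-Cz-Bz^p+O(z^2+z^{1+p})\Big],\label{Fir}
\end{align}
where
\beq\label{ABC}
A=\frac{2^a\,\Gamma(p)}{\omega^{\gamma_*/\omega}\,\Gamma(c)},\qquad
B=\frac{\Gamma(1-p)\Gamma(c)}{\Gamma(1+p)\Gamma(a)},\qquad
C=\frac{\gamma_*}2\,\frac{2-\gamma_*-\omega}{2-2\gamma_*-\omega}.
\eeq
In the IR $z\simeq(2/\omega)(\mu/\Lambda)^\omega$, so the two corrections scale as $\mu^\omega$ and $\mu^{2-2\gamma_*}$. At positive integer $p$ the poles of the two series cancel and leave a term $z^p\ln z$. We denote the size of the leading correction by
\beq
\zeta=z^{\min(1,p)}\quad(p\ne1),\qquad \zeta=z|\ln z|\quad(p=1).
\eeq
For $\gamma_*<1$ it follows that $w=2-\gamma_*+O(\zeta)$ and $\eta=O(\zeta)$.

At the edge of the window $p=0$, and $U(a,1,z)=-[\ln z+\Psi(a)+2\gamma_E]/\Gamma(a)+O(z\ln z)$, where $\Psi$ is the digamma function and $\gamma_E$ is Euler's constant. In this case $w\to1$, $\eta\to0$ and
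\beq\label{Fedge}
F=A_c\,\frac\mu\Lambda\ln\frac{\Lambda_c}\mu\,[1+O(z)],\qquad
A_c=\frac{2^a\omega^{1-1/\omega}}{\Gamma(a)},\qquad
\left(\frac{\Lambda_c}\Lambda\right)^\omega=\frac\omega2\,e^{-\Psi(a)-2\gamma_E}.
\eeq

\subsection{Large $m$ Limit}

For large $z$, expanding the integrand of (\ref{F}) gives
\beq\label{Fuv}
F=\left(\frac z2\right)^k\left[1-\frac{k^2}z+O(z^{-2})\right],\qquad \frac z2=\frac1{b_0\alpha}-\frac1\omega .
\eeq
In particular $F/t^k\to1$. The normalization of $F$ is thus the one used to define $m$, and no matching constant is left free in (\ref{Fir}).

\subsection{Solution of the Full Running Theory}

We return to (\ref{vac}). The slope $u=-L'/L$ obeys
\beq\label{u}
u'=u^2-2u+v(\tau),\qquad u(t_0)=h .
\eeq
The right side is positive at $u=0$ and negative at $u=1$. Hence $0\le u\le1$ and $0<L\le L_0$ for all $s\ge0$. Also $u'\le-u+v(t)$, so $u\to0$ in the ultra-violet. From $L\le L_0$,
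\beq\label{x}
x\equiv\frac{L^2}{r^2}\le e^{-2s},\qquad 0<\tau-t\le\tfrac12\ln(1+e^{-2s}).
\eeq

The non-linearity is measured by $D=v(t)-v(\tau)=\int_t^\tau\ep$. By (\ref{eps1}), $\ep(t_0+s)\le\ep_0e^{s/2}$, so $D\le2\ep_0e^{s/2}[(1+e^{-2s})^{1/4}-1]$. Alternatively we may use $\ep\le\emax$. The two estimates give
\beq\label{D}
0<D\le\tfrac12\min\left(\ep_0e^{-3s/2},\ \emax e^{-2s}\right).
\eeq
The difference $\delta=w-u$ is positive. Subtracting (\ref{u}) from (\ref{ric}), and using $w>1$,
\beq\label{delta}
\delta'=(w+u-2)\delta+D\ge-\delta^2,\qquad\text{so}\qquad \frac1\delta\le\frac1{\delta_0}+s .
\eeq

Now consider the Wronskian ${\cal W}=LF\delta/w$. It tends to $m$ as $t\to\infty$, by (\ref{Fuv}). Its logarithmic derivative is
\beq
\frac{{\cal W}'}{\cal W}=-u+\frac vw+\left(w+u-2+\frac D\delta\right)-\left(w-2+\frac vw\right)=\frac D\delta .
\eeq
Integration gives the exact relation
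\beq\label{master}
\boxed{\ m=L_0\,F(L_0)\left(1-\frac h{w_0}\right)e^E,\qquad E=\int_0^\infty\frac D\delta\,ds\ }
\eeq
and (\ref{D}), (\ref{delta}) bound the remainder:
\beq\label{Egen}
0<E\le\ep_0\left(\frac1{3\delta_0}+\frac29\right)<\emax .
\eeq
The last step uses $\delta_0\ge w_0-1$ and (\ref{wlow}). Since $\delta_0>\sqrt{W_0/(1+W_0)}$, the middle expression vanishes at both fixed points. For $h=0$ we have $\delta_0>1$, so
\beq\label{E0}
E<\min\left(\tfrac59\ep_0,\ \tfrac38\emax\right)<\tfrac1{36}.
\eeq
This proves (\ref{headline}).

To study $\geff$ we need the derivative of $E$ as well. We take $h=0$ for the rest of this subsection. Let $\partial_0$ denote $\partial/\partial t_0$ at fixed $s$, and set $J=\partial_0\ln(L/L_0)$. Then $\partial_0u=-J'$ and $\partial_0\tau=1+xJ$, so (\ref{u}) gives
\beq
J''+2(1-u)J'=\ep(\tau)(1+xJ),\qquad J=J'=0\ \text{ at }s=0 .
\eeq
It follows that $J,J'\ge0$. As long as $xJ\le1/20$ we have $J''\le\frac{21}{20}\ep(\tau)$. Moreover $\ep(\tau)$ is bounded both by $2/27$ and by $2^{1/4}\ep_0e^{s/2}$. Integrating, and using (\ref{x}),
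\beq\label{J}
J'\le\tfrac7{90}s,\qquad xJ\le\tfrac58\ep_0s^2e^{-3s/2}<0.151\,\ep_0 .
\eeq
The last bound is below $1/20$, so by continuity (\ref{J}) holds for all $s$.

Differentiating the integral in (\ref{master}) gives
\beq
\frac{dE}{dt_0}=\int_0^\infty ds\left[\frac{\ep(\tau)-\ep(t)}\delta+\frac{\ep(\tau)\,xJ}\delta-\frac{D\eta}{\delta^2}-\frac{DJ'}{\delta^2}\right].
\eeq
The following bounds also justify differentiation under the integral. By (\ref{eps1}), $\ep(\tau)-\ep(t)$ lies between $-D/6$ and $D/2$, so the first term contributes between $-E/6$ and $E/2$. By (\ref{etab}), $\eta<\delta/3$, so the third contributes between $-E/3$ and $0$. The second is positive and the fourth negative, with magnitudes at most
\beq
\frac2{27}\cdot\frac58\,\ep_0\int_0^\infty s^2(1+s)e^{-3s/2}ds=\frac{20}{243}\ep_0,\qquad
\frac7{180}\,\ep_0\int_0^\infty s(1+s)^2e^{-3s/2}ds=\frac{133}{1215}\ep_0 .
\eeq
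Since $E/2<5\ep_0/18$, we conclude that
\beq\label{gm}
\gamma_m\equiv\frac{d\ln m}{d\ln L_0}-1\qquad\text{obeys}\qquad |\gamma_m-\gamma_F(L_0)|<0.39\,\ep_0 .
\eeq
Now (\ref{wrange}) gives $v/2<\gamma_F<\gamma_*/(1+W)$. We also have $\ep<v/8$ and, because $\omega v_*<\gamma_*$, $\ep<\gamma_*W/(1+W)$. Hence
\beq\label{gm2}
0.45\,v_0<\gamma_m<\gamma_*\left(1-\frac35\,\frac{W_0}{1+W_0}\right).
\eeq
In particular each $m>0$ corresponds to exactly one $L_0$.

\section{Bound State Masses}

Equation (\ref{master}) fixes the constituent mass in terms of $m$. It remains to relate the observables to $L_0$.

\subsection{Linearized Fluctuations}

The vector, scalar and pion wave functions $V,S,\pi$ obey \cite{ES}
\begin{gather}
\partial_\rho(\rho^3\partial_\rho V)+\frac{M^2\rho^3}{r^4}V=0,\qquad
\partial_\rho(\rho^3\partial_\rho S)-\rho\,\Delta m^2S+\frac{M^2\rho^3}{r^4}S=0,\nonumber\\
\partial_\rho(\rho^3L^2\partial_\rho\pi)+\frac{M^2\rho^3L^2}{r^4}\pi=0 .
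\end{gather}
Each has zero derivative at $L_0$ and falls as $\rho^{-2}$ up to logarithms. Put $\psi=V$, $S$ or $L\pi$, and $M=\lambda L_0$. Using (\ref{vac}), the three problems take the common form
\beq\label{psi}
\psi''+2\psi'+q\psi+\lambda^2\Omega\psi=0,\qquad \psi'=-h_X\psi\ \text{ at }s=0,\qquad
\Omega=\frac{L_0^2\rho^2}{r^4}.
\eeq
Here $X$ now labels the channel, and $(q,h_X)$ is $(0,0)$ for the $\rho$, $(v(\tau),0)$ for the $\sigma$ and $(v(\tau),h)$ for the $\pi$. The weight satisfies $\frac14e^{-2s}\le\Omega\le e^{-2s}$. With $\chi=e^s\psi$, the eigenvalues $\lambda^2$ are the min-max values of
\beq\label{ray}
\frac{Q[\chi]}{\int\Omega\chi^2ds},\qquad
Q[\chi]=\int_0^\infty\left[\chi'^2+(1-q)\chi^2\right]ds+(1-h_X)\chi(0)^2 .
\eeq

If $v$ is replaced by a constant $\gamma(2-\gamma)$ in both (\ref{vac}) and (\ref{psi}), the problem contains no scale. We call this a frozen theory and denote its $n$th eigenvalue by $\lambda_{X,n}(\gamma,h)$. These pure numbers do not depend on $m$, $\Lambda$ or the beta function.

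Compare $L$ with the profile $\bar L$ of a frozen theory that has parameters $\bar v,\bar h\in[0,1]$ and the same $L_0$. By (\ref{u}), $Y=\ln(L/\bar L)$ obeys $Y''+(2-u-\bar u)Y'=\bar v-v(\tau)$. The friction coefficient is non-negative, and $\partial\ln\Omega/\partial\ln L=-4x$. Therefore
\beq\label{Y}
|Y|\le|h-\bar h|\,s+\int_0^s(s-s_1)\,|\bar v-v(\tau(s_1))|\,ds_1,\qquad
\left|\ln\frac\Omega{\bar\Omega}\right|\le4e^{-2s}|Y| .
\eeq
If $h=\bar h$ and $\bar v\ge v(\tau)$, then $Y\ge0$ and $\Omega\le\bar\Omega$.

In the vector channel the profile enters (\ref{ray}) only through $\Omega$, so $|\ln(\lambda/\bar\lambda)|\le2\sup_se^{-2s}|Y|$ at every level. Choose $\bar v=v_0$ and $\bar h=h$. Then (\ref{eps1}) and (\ref{D}) give
\beq\label{dv}
0\le v_0-v(\tau)\le\ep_0\left(s+\tfrac12\right)e^{s/2},
\eeq
and so $0\le2e^{-2s}Y\le\ep_0(s^3/3+s^2/2)e^{-3s/2}\le\ep_0(8e^{-3}/3+8e^{-2}/9)$. We obtain, for all $n$ and all quark masses,
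\beq\label{vec}
\boxed{\ M_{\rho,n}=L_0\,\lambda_{\rho,n}\big(\gin(L_0),h\big)\,e^{E_n},\qquad 0\le E_n<0.26\,\ep_0\ }
\eeq
Together, (\ref{master}) and (\ref{vec}) give the curve $M_{\rho,n}(m)$ in parametric form. The same argument applied to two frozen theories gives
\beq\label{lip}
|\Delta\ln\lambda_{\rho,n}|\le e^{-2}|\Delta v|+e^{-1}|\Delta h|,
\eeq
and shows that $\lambda_{\rho,n}$ decreases with $v$.

The spin zero modes are more sensitive to the running, because near the edge of the window they extend far in $s$. We handle this by factoring out the exact linear solution. Let $(w_X,D_X)$ be $(w,D)$ for the $\pi$ and $\sigma$, and $(2,0)$ for the $\rho$. Write $\psi=\phi g$ with $\phi=\exp(-\int_0^sw_X)$. By (\ref{ric}),
\beq\label{g}
g''-2(w_X-1)g'+(\lambda^2\Omega-D_X)g=0 .
\eeq
The normalizable solution, with $g\to1$, obeys
\beq\label{volt}
g(s)=1-\int_s^\infty ds_1\,K(s,s_1)\,\big[(\lambda^2\Omega-D_X)g\big](s_1),\qquad
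K(s,s_1)=\int_s^{s_1}d\sigma\,e^{-2\int_\sigma^{s_1}(w_X-1)} .
\eeq
Since $0\le K\le s_1$, the full kernel is bounded by $(1+|\lambda|^2)s_1e^{-3s_1/2}$. The Volterra series therefore converges for all complex $\lambda^2$, uniformly in the parameters of the model. The spectrum consists of the zeros of the entire function
\beq
{\cal D}(\lambda^2)=g'(0)-\big(w_X(0)-h_X\big)g(0),
\eeq
with arguments referring to $s$. Green's identity for (\ref{g}) shows that these zeros are real. It also gives $g(0)\,\partial{\cal D}/\partial\lambda^2={\cal N}\equiv\int\Omega e^{2s}\phi^2g^2ds>0$ at a zero, so they are simple.

The canonically normalized mode is $\psi/\sqrt{\cal N}$. We define its decay constant by $f^2=\lim_{\rho\to\infty}\rho^3(\psi\,\partial_\rho K_X-K_X\partial_\rho\psi)/\sqrt{\cal N}$, where $K_X$ is the source profile at zero momentum. For the vector $K_\rho=N_V$, as in \cite{ES}. The scalar source runs, and we choose to normalize it at the constituent mass, $K_\sigma=N_SL/L_0$. Here $N_V^2=N_S^2=N_cN_f/24\pi^2$. In the scalar channel $e^{2s}\phi\propto F/w$, so (\ref{master}) gives
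\beq\label{f}
f_\rho^2=\frac{2N_VL_0^2}{\sqrt{\cal N}},\qquad f_\sigma^2=\frac{N_SL_0^2\,\delta_0e^E}{\sqrt{\cal N}} .
\eeq
Let $\kappa_{X,n}(\gamma,h)$ be the value of $f^2/(N_VL_0^2)$ in a frozen theory.

We now compare with the frozen theory that has the same $h$ and $w_0$. Its anomalous dimension is $2-w_0$, and $\bar v=v_0-\eta_0$ by (\ref{ric}). From (\ref{etab}), (\ref{D}), (\ref{Y}) and (\ref{dv}),
\beq
0\le w-w_0\le\eta_0se^{s/2},\quad |K-\bar K|\le\eta_0s_1^3e^{s_1/2},\quad
D\le\tfrac32\eta_0e^{-3s/2},\quad |\Omega-\bar\Omega|\le{\rm const}\cdot\eta_0e^{-2s}.
\eeq
For bounded $\lambda^2$, the two full kernels thus differ by at most a constant times $\eta_0(1+s_1)^3e^{-s_1}$, which is integrable. Hence $g$, ${\cal D}$ and ${\cal N}$ differ from their frozen values by $O(\eta_0)$. By (\ref{Egen}) and (\ref{etab}), $\delta_0e^E=\delta_0+O(\eta_0)$ as well.

The frozen zeros are simple and vary continuously over the compact set $(\gamma,h)\in[0,1]^2$. For small $\eta_0$, Rouch\'e's theorem then shows that the first $n$ zeros move by $O(\eta_0)$ and that no others appear below them. For the remaining values of $\eta_0$ it suffices that $\lambda$ and $1/{\cal N}$ are bounded at each level. These bounds follow from (\ref{ray}), from $\Omega\ge\frac14e^{-2s}$, and from the uniform approach of $g$ to $1$. We have shown that
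\beq\label{all}
\boxed{\ \frac{M_{X,n}^2}{L_0^2}=\lambda_{X,n}^2(2-w_0,h)+O(\eta_0),\qquad
\frac{f_{X,n}^2}{N_VL_0^2}=\kappa_{X,n}(2-w_0,h)+O(\eta_0)\ }
\eeq
The implied constants depend on $n$, but not on $N_c$, $N_f$, $h$ or the quark mass. Both $w_0$ and $\eta_0<\emax$ are known in closed form from $F$. The same comparison between two frozen theories shows that $\lambda_{X,n}^2$ and $\kappa_{X,n}$ are Lipschitz in $(\gamma,h)$.

\subsection{The Effective Anomalous Dimension}

Take $h=0$, for which the $\pi$ and $\sigma$ towers coincide. For any level,
\beq\label{chain}
1+\geff=\frac{1+\gamma_m}{1+d\ln\lambda/dt_0}.
\eeq
We have $\partial_0\ln\Omega=-4xJ$ and, in the spin zero channels, $\partial_0q=-\ep(\tau)(1+xJ)$. First order perturbation theory in (\ref{ray}) gives
\beq\label{HF}
\frac{d\ln\lambda}{dt_0}=2\,\frac{\int xJ\,\Omega\chi^2ds}{\int\Omega\chi^2ds}
+\frac{\int\ep(\tau)(1+xJ)\chi^2ds}{2Q[\chi]},
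\eeq
where the second term is absent for the $\rho$. Both terms are positive. By (\ref{J}) the first is less than $0.302\,\ep_0<0.04\,v_0$. For the second, $Q\ge\int(1-v(\tau))\chi^2ds$ and (\ref{eps2}) give the bound $\frac{21}{80}v_0$. Therefore, by (\ref{gm2}),
\beq
0<\frac{d\ln\lambda}{dt_0}<0.31\,v_0<\gamma_m .
\eeq
Inserting this in (\ref{chain}) gives $0<\geff<\gamma_m$. So for every $\rho$, $\pi$ and $\sigma$ level, every theory in the window and every quark mass,
\beq\label{ineq}
\boxed{\ 0<\geff<\gamma_*\left(\frac25+\frac35\,\frac{\alpha(L_0)}{\alpha_*}\right)<\gamma_*\ }
\eeq
A power law drawn through any two points of $M(m)$ therefore underestimates $\gamma_*$.

For the vector tower, (\ref{chain}) and (\ref{HF}) give the sharper statement $0<\gamma_m-\geff<0.604\,\ep_0$. With (\ref{gm}),
\beq\label{geffrho}
\left|\geff^{\rho,n}-\gamma_F(L_0)\right|<\ep_0,\qquad
\gamma_F=\frac{\alpha}{\alpha_*}\left[\gamma_*-\frac{\gamma_*^2z}2\,\frac{U(a+1,2-p,z)}{U(a,1-p,z)}\right].
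\eeq

\subsection{Hyper-Scaling and its Leading Correction}

Let $\gamma_*<1$, and let $h$ be either $0$ or (\ref{hES}), so that $h=h_*+O(z)$ in the IR. For a given level define the rescaled meson mass
\beq
L_*=M_{X,n}/\lambda_{X,n}(\gamma_*,h_*).
\eeq
By (\ref{all}), $L_*=L_0[1+O(\zeta)]$. Then (\ref{master}) and (\ref{Fir}) give, in every channel,
\beq\label{hyper}
\frac m\Lambda=A\left(1-\frac{h_*}{2-\gamma_*}\right)\left(\frac{L_*}\Lambda\right)^{1+\gamma_*}\big[1+R\big],\qquad R=O(\zeta).
\eeq
The decay constants obey the same law with $L_*=f/\sqrt{N_V\kappa_{X,n}(\gamma_*,h_*)}$. The whole effect of the running on the hyper-scaling amplitude is thus the factor $A$ of (\ref{ABC}).

For $h=0$ the estimate of $R$ is sharp. Indeed $L_*>L_0$, because $\lambda$ increases with $t_0$, and $E<\frac5{18}\omega^2v_*z$ by (\ref{E0}). Hence
\beq
R\le-Cz-Bz^p+\tfrac5{18}\omega^2v_*z+o(\zeta),
\eeq
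understood as a limit at integer $p$. For $p<1$ we have $B>0$. For $p>1$ we have $C>\gamma_*/2>\frac5{18}\omega^2v_*$. At $p=1$ the leading term is $az\ln z$. In all cases $R$ is negative and exactly of order $\zeta$. The correction exponent, as a power of the meson mass, is therefore
\beq
\min(\omega,\ 2-2\gamma_*),
\eeq
with an extra logarithm when the two are equal.

For the vector tower we can also find the amplitude. At $h=0$, (\ref{vec}) and (\ref{lip}) give $0\le\ln(L_*/L_0)\le v_*(e^{-2}+0.26\,\omega)W_0$. Using $0<\gamma_F<\gamma_*$ and $W_0\le W(L_*)$, we may eliminate $L_0$ from (\ref{master}):
\beq\label{direct}
m=L_*F(L_*)\,e^\Theta,\qquad
-(1+\gamma_*)v_*\left(e^{-2}+0.26\,\omega\right)\le\frac\Theta{W(L_*)}\le\frac59\,\omega v_* .
\eeq
This holds for all $n$ and all masses, including at $\gamma_*=1$. For $p>1$ it confines the coefficient of $z$ in $R$ to an explicit interval around $-C$. For $p<1$ it fixes the leading correction exactly.

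The latter result extends to (\ref{hES}), since $L_*=L_0[1+O(z)]$ still holds by (\ref{vec}) and (\ref{lip}). We have $F(1-h/w)=F-(h/2k)\theta F$. The operator $\theta/2k$ multiplies the two leading powers $z^{\gamma_*/\omega}$ and $z^{(2-\gamma_*)/\omega}$ of $F$ by $1/(2-\gamma_*)$ and $1/\gamma_*$ respectively. So for $0<p<1$ every vector level has
\beq\label{sign}
R=-B\,\frac{1-h_*/\gamma_*}{1-h_*/(2-\gamma_*)}\left(\frac2\omega\right)^p\left(\frac{L_*}\Lambda\right)^{2-2\gamma_*}+O\big((L_*/\Lambda)^\omega\big).
\eeq
The boundary condition (\ref{hES}) has $h_*>\gamma_*$, which makes this correction positive. Then $\geff$ must exceed $\gamma_*$ at some arbitrarily small masses. The inequality (\ref{ineq}) therefore cannot be extended to all boundary conditions.

\subsection{Bound States of the $N_c=3$, $N_f=12$ Theory}

This was the principal example of \cite{ES}. Its parameters are rational: $\gamma_*=4/5$, $\omega=9/25$, $k=4/3$, $a=8/9$, $c=2$ and $p=10/9$. Kummer's transformation exchanges $a$ and $c$ in the integral form of (\ref{F}), so
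\beq
F=\left(\frac z2\right)^{4/3}\int_0^\infty dy\,\frac{y\,e^{-y}}{(1+y/z)^{8/9}} .
\eeq
At $h=0$, $L_0F(L_0)$ gives the quark mass to better than 2\% over the entire crossover. For every vector level, (\ref{direct}) becomes
\beq\label{nf12}
\frac m\Lambda=A\left(\frac{L_*}\Lambda\right)^{9/5}\left[1-\frac{42}5z+\frac{81}{10\,\Gamma(10/9)}z^{10/9}+O(z^2)\right]e^\Theta,\qquad
-0.072\,z<\Theta<0.035\,z,
\eeq
where $z$ is evaluated at $L_*$ and $A=2^{8/9}(25/9)^{20/9}\Gamma(10/9)\simeq17.0$. The leading correction amplitude, $-8.4$, is thus determined to within 1\%.

The two exponents, $0.36$ and $0.40$, are nearly equal, and the pole at $p=1$ enhances both coefficients. A fit with either correction alone would misdescribe this theory. At $z=10^{-2}$, for example, the two terms in (\ref{nf12}) are $-0.084$ and $+0.051$. This point corresponds to $L_*\simeq2.4\times10^{-8}\Lambda$, and $m$ is still 3\% below the pure power law there. The small exponents and large coefficients account for a crossover spread over many decades, as was seen in \cite{ES}.

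\subsection{Other Values of $N_c$ and $N_f$}

Table \ref{tab} lists the largest values that our error bounds take, over all masses and levels, for the three theories of \cite{ES}. At $N_f=13$ and $15$ we have $p\gg1$, so the correction with exponent $\omega$ dominates.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc}
$N_f$&$\gamma_*$&$\omega$&$p$&$E$&$E_n$&$|\geff^{\rho,n}-\gamma_F|$\\ \hline
12&\ 0.800\ &\ 0.360\ &\ 1.11\ &$<0.020$&$<0.014$&$<0.052$\\
13&0.364&0.174&7.3&$<0.0058$&$<0.0040$&$<0.016$\\
15&0.095&0.023&80&\ $<0.00023$\ &\ $<0.00016$\ &$<0.00062$
\end{tabular}
\caption{Parameters at $N_c=3$, and the uniform bounds (\ref{E0}), (\ref{vec}) and (\ref{geffrho}) for $h=0$.}
\label{tab}
\end{table}

The opposite ordering also occurs at integer $N_f$. For $N_f=4N_c$,
\beq
1-\gamma_*=\frac1{\sqrt{3N_c^2-2}},\qquad \omega=\frac{N_c^2}{3N_c^2-2},\qquad p=\frac{2\sqrt{3N_c^2-2}}{N_c^2},
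\eeq
so $p<1$ and (\ref{sign}) applies for all $N_c\ge4$.

At $N_f=N_f^c$ and $h=0$ the pure power law fails. Equations (\ref{Fedge}) and (\ref{direct}) give, for every vector level,
\beq
m=A_c\,\frac{L_*^2}\Lambda\,\ln\frac{\Lambda_c}{L_*}\,\Big[1+O\big((L_*/\Lambda)^\omega\big)\Big].
\eeq
By (\ref{all}), the $\pi$ and $\sigma$ levels obey the same law with relative error $o(1)$. A logarithm also appears in the $\gamma_*\to1$ limit of the step function formula of \cite{Aoki}. Here its coefficient and scale are fixed by the full two loop running.

\section{Summary}

We have replaced the numerical description of the hyper-scaling crossover in Dynamic AdS/QCD by formulae valid across the whole conformal window. The Tricomi function (\ref{F}) determines the quark mass through (\ref{master}), and the meson masses and decay constants through (\ref{vec}) and (\ref{all}). It connects the ultra-violet normalization of the mass to the IR power law with no free constant. It also contains both previously known types of scaling correction and decides which is the larger. For the standard boundary condition, the exponent measured from any meson at any mass is a strict lower bound on $\gamma_*$.

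Some quantities are not given in closed form. The frozen numbers $\lambda_{X,n}$ and $\kappa_{X,n}$ are defined by scale-free eigenvalue problems, and we have not evaluated the constants in the error terms of (\ref{all}). When $p>1$, the leading vector correction amplitude is bracketed rather than computed exactly.

All of these are statements about the model, in which the two loop running parametrizes the strong dynamics. They do suggest two precautions for lattice studies near the lower edge of the window. Fits should allow for both correction exponents, since these can be close and their amplitudes large. The sign of the correction should not be assumed either, because (\ref{sign}) shows that it depends on how the quarks decouple in the IR.

\begin{thebibliography}{99}
\bibitem{AET} T.~Alho, N.~Evans and K.~Tuominen, Phys.\ Rev.\ D {\bf 88}, 105016 (2013) [arXiv:1307.4896].
\bibitem{CBZ} W.~E.~Caswell, Phys.\ Rev.\ Lett.\ {\bf 33}, 244 (1974); T.~Banks and A.~Zaks, Nucl.\ Phys.\ B {\bf 196}, 189 (1982).
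\bibitem{Miransky} V.~A.~Miransky, Phys.\ Rev.\ D {\bf 59}, 105003 (1999) [hep-ph/9812350].
\bibitem{DZ1} L.~Del Debbio and R.~Zwicky, Phys.\ Rev.\ D {\bf 82}, 014502 (2010) [arXiv:1005.2371].
\bibitem{ES} N.~Evans and M.~Scott, ``Hyper-Scaling Relations in the Conformal Window from Dynamic AdS/QCD,'' arXiv:1405.5373.
\bibitem{Jarvinen} M.~J\"arvinen, ``Massive holographic QCD in the Veneziano limit,'' arXiv:1501.07272.
\bibitem{MMN} R.~Marcarelli, N.~Miesch and E.~T.~Neil, ``Mass-induced confinement near the sill of the conformal window,'' arXiv:2207.07113.
\bibitem{GS} M.~Golterman and Y.~Shamir, ``What happens at the onset of the conformal sill?,'' arXiv:2612.44338.
\bibitem{DZ2} L.~Del Debbio and R.~Zwicky, ``Conformal scaling and the size of $m$-hadrons,'' arXiv:1306.4038.
\bibitem{Cheng} A.~Cheng, A.~Hasenfratz, Y.~Liu, G.~Petropoulos and D.~Schaich, ``Finite size scaling of conformal theories in the presence of a near-marginal operator,'' arXiv:1401.0195.
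\bibitem{Aoki} Y.~Aoki et al.\ (LatKMI Collaboration), ``Study of the conformal hyperscaling relation through the Schwinger-Dyson equation,'' arXiv:1201.4157.
\bibitem{KLSS} D.~B.~Kaplan, J.-W.~Lee, D.~T.~Son and M.~A.~Stephanov, Phys.\ Rev.\ D {\bf 80}, 125005 (2009) [arXiv:0905.4752].
\bibitem{Lombardo} M.~P.~Lombardo, K.~Miura, T.~J.~Nunes da Silva and E.~Pallante, ``On the particle spectrum and the conformal window,'' arXiv:1410.0298.
\bibitem{GGK} E.~Gardi, G.~Grunberg and M.~Karliner, JHEP {\bf 07}, 007 (1998) [hep-ph/9806462].
\bibitem{Ish} A.~M.~Ishkhanyan, Phys.\ Lett.\ A {\bf 380}, 640 (2016) [arXiv:1509.00846].
\bibitem{Zhou} B.-R.~Zhou, ``Exact Solutions of Linearized Schwinger-Dyson Equation of Fermion Self-Energy,'' hep-th/0110254.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Sections 13.2--13.4.
\end{thebibliography}

\end{document}
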